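\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\cS{{\cal S}}
\def\cY{{\cal Y}}
\def\cN{{\cal N}}
\def\bR{{\bf R}}
\def\Bh{\hat B}
\def\bx{{\bf x}}

\begin{document}

\begin{center}
{\Large\bf Exact Ground State Entropy and Quantum Criticality\\[4pt]
of Charged Magnetic Branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the ground state entropy density $s$ throughout the low field phase of the gauge theories dual to $4+1$ dimensional Einstein-Maxwell-Chern-Simons theory. For every Chern-Simons coupling $k>0$, charged magnetic branes exist at all temperatures $T$, charge densities $\rho$ and magnetic fields $B$. They obey $96\max(1,k)\,s^2>\rho^2-4k^2B^2\mu^2$, where $\mu$ is the chemical potential, and we prove that the bound is saturated as $T\to0$. At the supersymmetric coupling the horizon becomes neutral for every $B\neq0$, and an infinitesimal field lowers the extremal Reissner-Nordstrom entropy by the factor $(3/4)^{1/4}$.

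We also prove, for all $k>3/4$, the $z=3$ scaling law at the quantum critical point of D'Hoker and Kraus. The scaling function solves a cubic equation. Its leading coefficient differs from the published one by a factor $\lambda(k)$, which we obtain by quadrature. This factor diverges at $k=3/4$ and tends to $17/16$ at large $k$.
\end{abstract}

\section{Introduction and summary of results}

Five-dimensional Einstein-Maxwell theory with a Chern-Simons term describes a large class of strongly coupled gauge theories at finite temperature, density and magnetic field. The Chern-Simons coupling $k$ measures the anomaly of the current, and equals $2/\sqrt3$ in the supersymmetric examples. Homogeneous equilibrium states are dual to charged magnetic branes \cite{DK1,DK2}, which are not known in closed form.

D'Hoker and Kraus found numerically that, for $k=2/\sqrt3$, these branes have a quantum phase transition at a critical value $\Bh_c$ of $\Bh=B/\rho^{2/3}$ \cite{DK3}. They later constructed ground states for $\Bh\geq\Bh_c$ by quadrature, and derived the critical behavior by matched asymptotic expansions \cite{DK4,DK5}.

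The low field phase has nonzero entropy at $T=0$. Away from $\Bh_c$, it has been explored mainly by numerical methods \cite{DK3,Zhao}. The obstacle is that, for $k\neq1$, no smooth extremal horizon carries both an electric and a magnetic field \cite{DK2}. Two questions about this phase were raised in \cite{DK3}: where the horizon data end up as $T\to0$, and whether the curve fitted there to the extremal entropy is exact.

\subsection{Summary of results}

We shall answer both questions, using first integrals and bounds that hold uniformly down to $T=0$. We take $k>0$, adopt the normalizations of \cite{DK3}, and define
\begin{equation}
D=\rho^2-4k^2B^2\mu^2,\qquad \kappa=\max(1,k),\qquad \rho_c=(B/\Bh_c)^{3/2},
\end{equation}
with $\Bh_c$ given by (\ref{Bc}) below. A {\sl zero temperature limit} is a sequence of branes with $B>0$ fixed and $T\to0$, along which $s,\rho,\mu$ converge. If $\rho$ is bounded, convergence always holds along a subsequence.

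\begin{enumerate}
\item Branes exist for all $T,B,\rho>0$, and every one of them satisfies
\begin{equation}\label{bound}
0<D<96\,\kappa\,s^2 .
\end{equation}

\item The central result is that, in every zero temperature limit,
\begin{equation}\label{main}
s=\frac{1}{4\sqrt6}\sqrt{\frac{\rho^2-4k^2B^2\mu^2}{\max(1,k)}}\, .
\end{equation}

\item Limits with $s=0$ and $\rho>0$ exist if and only if $k>1/2$ and $\Bh\geq\Bh_c$. In any limit with $s>0$, the horizon data tend to those of the magnetic $AdS_3\times\bR^2$ solution if $k>1$, and to those of the electric $AdS_2\times\bR^3$ solution if $k<1$.

\item For $k>1$ the ground state entropy is discontinuous at $B=0$. At fixed $\rho$,
\begin{equation}\label{jump}
\lim_{B\to0}\lim_{T\to0}s=\frac{\rho}{4\sqrt{6k}},\qquad
\lim_{T\to0}\,s\big|_{B=0}=\frac{\rho}{4\sqrt6}.
\end{equation}

\item For $k>3/4$ there is a branch of solutions, containing $\rho=0$ and extending beyond $\rho_c$, on which $s\to0$ as $T\to0$ and $\rho\to\rho_c$. In this limit, at fixed $B$ and along any path,
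\begin{equation}\label{eos}
16\pi kB\,\frac{Ts}{D}=1-\frac{\rho^2}{\rho_c^2}+\lambda\,\frac{D}{\rho_c^2}
+o\Big(D+\frac{Ts}{D}\Big).
\end{equation}
The number $\lambda(k)$ is given by (\ref{lambda}). It exceeds $1/2$, diverges as $k\to3/4$, and tends to $17/16$ as $k\to\infty$.

\item On this branch, at fixed $x=(\Bh-\Bh_c)(B/T^2)^{1/3}$, the ratio $s/(B^4T)^{1/3}$ tends as $T\to0$ to the positive root $f(x)$ of
\begin{equation}\label{cubic}
\lambda f^3+\frac{x f}{32k\Bh_c^4}=\frac{\pi}{576\,k\Bh_c^3}.
\end{equation}
If instead $T\to0$ is taken first, then $96\kappa\lambda s^2\sim\rho^2-\rho_c^2$ as $\rho\downarrow\rho_c$. This agrees with the $x\to-\infty$ limit of (\ref{cubic}) only for $k\geq1$.
\end{enumerate}

We do not prove that the brane with given $T,B,\rho$ is unique. Results 1--4 hold for all branes, but we do not exclude additional solutions of nonzero ground state entropy, off the branch of result 5, at $\Bh\geq\Bh_c$.

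\subsection{Comparison with earlier work}

The reduced field equations and the list of extremal horizons are from \cite{DK2}, where the electric end point for $k<1$ was seen numerically. The first integrals, the integral for $\Bh_c$, and the special role of $k=1/2$ and $k=3/4$ are from \cite{DK4}.

The closest precursor of (\ref{main}) is the work of Astefanesei, Banerjee and Dutta \cite{ABD}. They used the entropy function to express the entropy of each extremal near-horizon geometry through its charges, and left open its expression through boundary data. Here we obtain that expression, and prove which geometry is reached from finite temperature. The proof of (\ref{bound}) is a planar version of the idea behind area inequalities for stable horizons \cite{JRD,AKK}.

Three earlier statements are modified. The fit of \cite{DK3} tends to $s/\rho=1/(4\sqrt6)$ as $B\to0$, so by (\ref{jump}) it is not the $T=0$ entropy. The picture of the low field phase as having a charged horizon \cite{DK5,Zhao} does not survive the limit $T\to0$ when $k>1$. Finally, the cubic of \cite{DK4} is (\ref{cubic}) with $\lambda$ replaced by $1$.

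Section 2 sets up the equations and proves existence. Section 3 treats the ground state entropy and Section 4 the critical region. Section 5 collects some remarks and open problems.

\section{Holographic calculations}

We use the Ansatz of \cite{DK2,DK3},
\begin{align}
F&=E\,dr\wedge dt+B\,dx_1\wedge dx_2+P\,dx_3\wedge dr,\nonumber\\
ds^2&=U^{-1}dr^2-Udt^2+e^{2V}(dx_1^2+dx_2^2)+e^{2W}(dx_3+Cdt)^2 .
\end{align}
Let $y$ be proper radial distance, and let a dot denote $d/dy=\sqrt U\,d/dr$. Our basic variables are
\begin{gather}
a=\frac{\dot U}{2U},\qquad v=\dot V,\qquad w=\dot W,\qquad \ell=e^WC',\nonumber\\
q=E+CP,\qquad p=\sqrt U e^{-W}P,\qquad b=Be^{-2V}.
\end{gather}
We abbreviate
\begin{equation}
\eta=2v+w,\quad \theta=a+w,\quad u=\theta+v,\quad \Theta=\theta+2v,\quad Z=q^2-p^2 ,
\end{equation}
and write $\cS=e^{2V+W}$ and $\Xi=\sqrt U\cS$, so that $\dot\cS=\eta\cS$ and $\dot\Xi=\Theta\Xi$. Equations (3.7)--(3.9) of \cite{DK2} become the autonomous system
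\begin{align}
\dot a+\Theta a&=4+\tfrac12\ell^2+\tfrac43q^2+\tfrac23p^2+\tfrac23b^2,
& \dot q+\eta q&=-2kbp,\nonumber\\
\dot v+\Theta v&=4-\tfrac23Z-\tfrac43b^2,
& \dot p+(a+2v)p&=(\ell-2kb)q,\label{sys}\\
\dot u+\Theta u&=12,\qquad \dot b=-2vb,
& \dot\ell+2(v+w)\ell&=4pq,\nonumber
\end{align}
with the constraint
\begin{equation}\label{con}
a\eta+v^2+2vw+\tfrac14\ell^2+Z+b^2-6=0 .
\end{equation}
Together they imply the focusing equation
\begin{equation}\label{focus}
\dot\eta=a\eta-2v^2-w^2-2p^2 .
\end{equation}

\subsection{Data at the horizon and at the boundary}

At a non-degenerate horizon $y=y_H$, the functions $a-1/(y-y_H)$, $v$, $w$, $p$ vanish, and $b_H,q_H,\ell_H$ are free. This is a regular singular point of (\ref{sys}), with exponents $-2,-1,-1,-1,0,0,0$. Each set of data therefore gives a unique regular local solution, which depends analytically on the data. The constraint holds automatically, because $\Xi^2$ times its left side is constant.

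The $AdS_5$ fixed point $a=v=w=1$, $b=q=p=\ell=0$ is a sink, with eigenvalues $-2$ for $b$, $-3$ for $q,p$, and at most $-4$ for the others. For a solution that tends to it, we scale the coordinates so that $\sqrt U,e^V,e^W\sim r$. We introduce the potential $A$ by $A'=E$, and set $A=C=0$ at the horizon. A {\sl brane} is a solution that joins a horizon to $AdS_5$ and is at rest, $C(\infty)=0$. Its physical parameters are $B$ and
\begin{equation}
T=U'_H/4\pi,\qquad s=\cS_H/4,\qquad \rho=\lim_{y\to\infty}\cS q,\qquad \mu=A(\infty).
\end{equation}
We take $B,\rho\geq0$.

\subsection{First integrals}

Let $\beta=Ce^W/\sqrt U$, so that $\dot\beta=\ell-(a-w)\beta$ and $\dot A=\sqrt U(q-\beta p)$. In our variables the first integrals of \cite{DK4} read
\begin{align}
\sqrt U(\beta q-p)&=2kbA,&
\Xi(a-w-\beta\ell)-2A\cS q&=8\pi Ts,\nonumber\\
(1+\beta^2)\ell-2\beta(a-w)&=-4kbA^2/U,&
\cS^2(q^2+kb\ell)&={\rm const}.\label{first}
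\end{align}
To check them, multiply the two on the left by $e^{2V}$ and $Ue^{2V}$ respectively, differentiate using (\ref{sys}), and evaluate the constants at the horizon. At the boundary they give
\begin{equation}\label{asym}
\cS p\to-2kB\mu,\qquad \Xi\ell\to-4kB\mu^2,\qquad \Xi(a-w)\to8\pi Ts+2\rho\mu .
\end{equation}
The first two limits are the known anomaly-induced current and momentum density \cite{DK2,Ammon1}. They fix the last constant in (\ref{first}). At every radius,
\begin{equation}\label{Did}
\cS^2(q^2+kb\ell)=D .
\end{equation}
With $m=U(1-\beta^2)$ and $c=m\,e^{-W}/\sqrt U$, equations (\ref{first}) also yield
\begin{equation}\label{ceq}
\frac{\dot c}{c}=\frac{8\pi Ts}{\Xi}+\frac{2A\dot A}{m},\qquad
\frac{d}{dy}\,\frac\beta c=-\frac{4kbA^2}{mc},\qquad
\dot A^2-4k^2b^2A^2=mZ .
\end{equation}

\subsection{Uniform bounds}

The light-cone components $E_\pm=q\mp p$ and $S_\pm=\frac12(a-w\mp\ell)$ obey
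\begin{equation}\label{null}
\dot S_\pm+(\Theta\pm\ell)S_\pm=E_\pm^2,\qquad
\dot E_\pm+\big(\tfrac12\theta+2v\pm\tfrac12\ell\mp2kb\big)E_\pm=S_\pm E_\mp .
\end{equation}
Near the horizon $S_\pm>0$, and so $S_\pm>0$ everywhere. The second equation then shows that both $E_\pm$ keep the sign of $q_H$, and vanish identically if $q_H=0$. It also shows that $\Xi e^{2V}Z$ increases when $q_H\neq0$. By (\ref{asym}) its limit is $D$. Thus for $\rho>0$,
\begin{equation}\label{pos}
a-w>|\ell|,\qquad q>|p|,\qquad 0<\Xi e^{2V}Z<D .
\end{equation}
The functions $\sqrt Ue^{-W}(1\pm\beta)$ start from zero and have derivatives $2\sqrt Ue^{-W}S_\mp$, so $|\beta|<1$. It follows that $\dot A\geq2kbA\geq0$, and that $c$ increases from $0$ to $1$.

By (\ref{focus}), $\eta/\sqrt U$ is non-increasing. It is positive at large $y$, and hence everywhere. The horizon value of $a\eta$ is therefore positive, and the constraint gives
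\begin{equation}\label{hor}
q_H^2+b_H^2+\tfrac14\ell_H^2<6 .
\end{equation}
The horizon data thus lie in a compact set. This controls all branes uniformly within a fixed small distance of the horizon.

{\sl Outside this layer, all seven variables are bounded by a constant depending only on $k$.} At the maximum of $b$ we have $v=0$ and $\dot v\geq0$, so $b^2\leq3$. Comparing the derivatives and horizon values of $3\Xi a$, $\Xi u$ and $3\Xi v$ gives $3a\geq u\geq3v$ and $u>0$. Hence $\dot u\geq12-\frac43u^2$, which implies $u\geq3$. Also $\dot\Theta+\Theta^2\leq16$. Therefore
\begin{equation}
1\leq a<\Theta\leq4\coth4(y-y_H).
\end{equation}
The inequalities $w<a$, $v\leq a$, $2v+w>0$ and $|\ell|<a-w$ now bound $v,w,\ell$. Finally, $\dot a-\dot w+\Theta(a-w)\geq2q^2$ bounds $\int q^2dy$ over unit intervals. Since $|\dot q|\leq(\eta+2kb)q$, this bounds $q$, and with it $p$.

\subsection{Zero temperature limits}\label{limits}

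Fix a small closed ball around the $AdS_5$ point, inside its basin of attraction. For each brane, place $y=0$ where the solution first meets the ball, and use scale invariance to arrange $V-y\to0$ at the boundary. Since convergence to the sink is exponential, $B$, $\rho$ and the values of $U,V,W,C$ at $y=0$ are continuous functions of the entry point. The entropy is bounded, as $4s\leq\cS(0)$. So is $\mu$, as $\dot A\leq2\sqrt Uq$ and $\sqrt U$ decays at least like $e^y$ for $y<0$. The bounds on $a$ show that $T\to0$ if and only if $y_H\to-\infty$.

Any sequence with $y_H\to-\infty$ thus has a subsequence converging, uniformly on compact sets, to a solution that is bounded on the whole $y$ axis. We call it a {\sl limit solution}. Its $B,\rho,\mu$ are the limits of those of the branes. It obeys (\ref{first}) with $Ts=0$, and the non-strict form of the inequalities above.

A limit solution cannot have $B=\rho=0$. In that case $b=q=p=0$, and (\ref{first}) gives $a-w=\beta\ell$. Since $\beta\to0$ at the boundary, (\ref{pos}) forces $a=w$ and $\ell=0$. Then $\Xi(v-w)$ is constant, and it vanishes because $\Xi\to0$ as $y\to-\infty$. The solution would be $AdS_5$ itself, whereas it lies on the boundary of the ball at $y=0$.

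Consequently, if $T^6/(B^3+\rho^2)\to0$, our choice of scale differs from $B^3+\rho^2=1$ by a bounded factor. In particular we may hold $B>0$ fixed when $\rho^2/B^3$ is bounded.

\subsection{Existence of branes}\label{exist}

The horizon data whose solutions tend to $AdS_5$ form an open set. On it, the map
\begin{equation}
\Phi(b_H,q_H,\ell_H)=\big(B/T^2,\ \rho/T^3,\ C(\infty)\big)
\end{equation}
is continuous. Consider a compact subset of the quadrant $B,\rho\geq0$, $C(\infty)=0$. Its preimage is bounded by (\ref{hor}). On the preimage $y_H$ is bounded, for otherwise $T\to0$ would give a limit solution with $B=\rho=0$. A limit of such data therefore still reaches the ball, so the preimage is compact. It follows that the Brouwer degree of $\Phi$ is the same at all points of the quadrant.

Now $B$ has the sign of $b_H$. If $b_H=0$, then $\rho$ has the sign of $q_H$. If both vanish, then $C(\infty)$ has the sign of $\ell_H$. So the origin has a single preimage, the Schwarzschild brane, and the linear homotopy from $\Phi$ to the identity has no other zero. The degree is $1$, and branes exist for all $T,B,\rho$.

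The continuation principle \cite{LS} states that a compact preimage of a segment, on which the degree is nonzero, contains a compact connected set mapping onto the segment. At fixed $T,B$ there is thus a connected set of branes joining $\rho=0$ to any given $\rho$.

\section{The ground state entropy}

\subsection{The entropy bound}

Evaluate (\ref{Did}) at the horizon, and use $b\ell\leq b^2+\ell^2/4$ and (\ref{hor}):
\begin{equation}\label{chain}
\frac{D}{16s^2}=q_H^2+kb_H\ell_H\leq q_H^2+k\big(b_H^2+\tfrac14\ell_H^2\big)<6\kappa .
\end{equation}
With (\ref{pos}), this proves (\ref{bound}).

\subsection{Saturation at zero temperature}

Take a limit solution with $B>0$, and let $\cS_-$ be the limit of the increasing function $\cS$ as $y\to-\infty$. Each brane has $4s\leq\cS(y)$, so the limiting entropy obeys $4s\leq\cS_-$. In view of (\ref{bound}), equation (\ref{main}) follows once we show that
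\begin{equation}\label{goal}
D=6\kappa\,\cS_-^2 .
\end{equation}
If $\cS_-=0$, this is immediate from (\ref{Did}). Suppose $\cS_->0$, so that $\eta$ is integrable at $-\infty$. Any limit of translates of the solution towards $y=-\infty$ is then a bounded solution with $\eta\equiv0$. By (\ref{focus}) it has $v=w=p=0$, and (\ref{sys}) reduces to the conditions for an extremal horizon,
\begin{equation}
q^2+2b^2=6,\qquad \ell^2=4b^2,\qquad (\ell-2kb)q=0,\qquad a=2\sqrt3 .
\end{equation}
The solution with $q=0$ and $\ell=-2b$ is excluded by $D\geq0$. For $k=1$ all others have $q^2+b\ell=6$, which gives (\ref{goal}). For $k\neq1$ there remain two isolated points, and the limit solution converges to one of them as $y\to-\infty$:
\begin{align}
\hbox{electric:}&\quad (b,q,\ell)=(0,\sqrt6,0),& D&=6\,\cS_-^2,\nonumber\\
\hbox{magnetic:}&\quad (b,q,\ell)=(\sqrt3,0,2\sqrt3),& D&=6k\,\cS_-^2 .\label{points}
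\end{align}

{\sl For $k<1$ the magnetic point is impossible.} Regard (\ref{null}) as a linear system for $E_\pm$. At the magnetic point its matrix is triangular, with eigenvalues $2\sqrt3(k-1)$ and $-2\sqrt3k$. Both are negative, so every nonzero solution grows as $y\to-\infty$. Hence $q\equiv0$ and $\rho=0$, contradicting $D=6k\cS_-^2>0$.

{\sl For $k>1$ the electric point is impossible.} The magnetic field is marginal there, so linearization does not decide the question. Consider instead
\begin{equation}
\chi=\frac{d}{dy}\ln\big(qe^{3V}\big)=v-w-\frac{2kbp}{q}.
\end{equation}
From (\ref{sys}) we find the exact equation
\begin{equation}\label{chi}
\dot\chi+\Theta\chi=2(k^2-1)b^2+2p^2+\tfrac12(\ell-2kb)^2
-\frac{4kbp}{q}\Big(w+\frac{kbp}{q}\Big).
\end{equation}
Near the electric point the last term is $o(bp)$, so the right side is non-negative for large negative $y$. Since $\Xi\chi\to0$ as $y\to-\infty$, we have $\chi\geq0$ there. Thus $qe^{3V}$ stays bounded as $y\to-\infty$. But $q\to\sqrt6$, while $b=Be^{-2V}\to0$ requires $V\to+\infty$. This is a contradiction.

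We have proved (\ref{goal}), and with it (\ref{main}). If $s>0$ in the limit, both inequalities in (\ref{chain}) must become equalities. The horizon data then tend to the magnetic point for $k>1$, and to the electric point for $k<1$. The charge behind the horizon, $4sq_H$, tends to $0$ and to $\sqrt D$ respectively.

To obtain (\ref{jump}), recall from Section \ref{limits} that $\mu/(B^3+\rho^2)^{1/6}$ is bounded at low temperature, uniformly in $\Bh$. Hence $D\to\rho^2$ in (\ref{main}) as $B\to0$. The second value in (\ref{jump}) is that of the Reissner-Nordstrom brane.

\subsection{The critical magnetic field}\label{critfield}

For $\rho>0$ we introduce the boost invariant variables
\begin{equation}
X=S_+E_-/E_+,\qquad Y=S_-E_+/E_-,\qquad \Omega=\tfrac12\theta+2v .
\end{equation}
The vector $\bx=(b,u,v,X,Y,Z)$ obeys a closed system, formed by the equations for $b,u,v$ in (\ref{sys}) and
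\begin{align}
\dot X&=Z-X(\Theta+4kb+X-Y),\nonumber\\
\dot Y&=Z-Y(\Theta-4kb-X+Y),\label{XYZ}\\
\dot Z&=Z(X+Y-2\Omega).\nonumber
\end{align}
The constraint becomes
\begin{equation}\label{con2}
\Omega^2-3v^2+b^2+Z-XY=6 .
\end{equation}
The derivative of $\Xi(X+Y)$ is at most $(2Z+4k^2b^2)\Xi$, and its horizon value equals that of $\Xi u$. Thus $X+Y\leq{\rm const}\cdot u$, and the uniform bounds extend to $X,Y$. We also have $\frac{d}{dy}(\Xi^2XY)=\Xi^2Z(X+Y)$, which gives
\begin{equation}\label{XY}
\Xi\sqrt{XY}\geq4\pi Ts+\int_{y_H}^y\Xi Z\,dy' .
\end{equation}

Now suppose that $s\to0$. Then $D\to0$, and the limit solution has $Z\equiv0$ by (\ref{pos}). The constant $\Xi^2XY$ vanishes, as we see at $y=-\infty$. If $X$ were nonzero we would have $Y=0$, and $X$ would be unbounded as $y\to-\infty$. So $X\equiv0$.

What remains of (\ref{sys}) and (\ref{con2}) is a planar system for $(b,v)$. Since $b^2\leq3$, the function $\Xi v$ is non-decreasing, so $v\geq0$ and $b$ is monotonic. As $y\to-\infty$, the solution must then tend to the fixed point $(\sqrt3,0)$. This is a saddle, with eigenvalues $2\sqrt3\sigma$ and $-2\sqrt3(1+\sigma)$, where $\sigma=(\sqrt{57}-3)/6$. Hence the only such solutions are the saddle itself and one branch of its unstable curve. The latter is the $T=0$ {\sl magnetic brane} of \cite{DK1}.

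On the magnetic brane let $\psi=-2\int_y^\infty b\,dy'$. With $Z=0$ and $D=0$, (\ref{ceq}) gives $A=\rho\,e^{k\psi}/2kB$. Integrating the first equation of (\ref{ceq}) and passing to the limit, we find
\begin{equation}\label{cbound}
0\leq\limsup c(y)\leq1-\frac{\rho^2}{kB}\int_y^\infty\frac{e^{2k\psi}}{\Xi}\,dy' .
\end{equation}
The integrand behaves as $e^{2\sqrt3(2k-1)y}$ for $y\to-\infty$. A limit with $s=0$ and $\rho>0$ therefore requires $k>1/2$ and $\Bh\geq\Bh_c$, where
\begin{equation}\label{Bc}
\Bh_c^3=\frac{B^2}{k}\int_{-\infty}^\infty\frac{e^{2k\psi}}{\Xi}\,dy .
\end{equation}
This is the critical field of \cite{DK4}. The converse is shown in Section \ref{branch}.

\section{The quantum critical region}

In this section $k>1/2$ and $B$ are fixed. We consider a sequence of branes, labelled by $n$, with $\rho>0$ bounded and $T,D\to0$. The symbol $\lesssim$ hides constants independent of $n$. It is enough to prove each claim along a subsequence of any given subsequence.

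The equation of state will follow from computing $\cY=\lim_{y\to\infty}\Xi Y$ in two ways. The first is (\ref{asym}), which gives exactly
\begin{equation}\label{Yexact}
\cY=\mu(\rho+2kB\mu)+4\pi(\rho+2kB\mu)^2\,\frac{Ts}{D}.
\end{equation}
The second is to integrate (\ref{XYZ}) outwards. Note that $\cY=B^2\lim Y/b^2$ and $D=B^3\lim Z/b^3$. These limits are approached exponentially, so $\cY$ and $D$ are smooth functions of the value of $\bx$ at any fixed $y$.

\subsection{Approaching the magnetic brane}\label{approach}

By Section \ref{critfield}, $(b,u,v)$ converge to the magnetic brane, and $X,Z\to0$. We move the origin by a bounded amount, so that $b=1$ at $y=0$. On the magnetic brane define
\begin{equation}
c_0(y)=\frac{\rho_c^2}{kB}\int_{-\infty}^y\frac{e^{2k\psi}}{\Xi}\,dy',\qquad Y_0=\frac{\dot c_0}{c_0}.
\end{equation}
Then $c_0(\infty)=1$, and $Y_0\to Y_*=2\sqrt3(2k-1)$ as $y\to-\infty$. The nonzero solutions of the $Y$ equation with $X=Z=0$ are $\dot c_0/(c_0+{\rm const})$. Among them, only $Y_0$ stays away from zero at $-\infty$. Let $\bx_0$ be the magnetic brane with $X=Z=0$ and $Y=Y_0$, and let $\bx_*$ be its limit at $-\infty$.

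Let $\cN$ be the set where $(b,u,v,X,Z)$ lie within a small distance $\epsilon$ of their values at $\bx_*$. Choose $y_1<0$ such that $|\bx_0-\bx_*|<\epsilon/2$ for $y\leq y_1$. Follow the $n$th brane inwards from $y_1$ until it first meets $\partial\cN$, at $y_n$. Then $y_n\to-\infty$, and one of the following holds:
\begin{equation}\label{alt}
\hbox{(i) $y_n-y_H$ is bounded;}\qquad \hbox{(ii) $Z(y_n)\gtrsim1$.}
\end{equation}
Indeed, if both failed, the solutions centered at $y_n$ would converge to a solution with $Z=0$, bounded on the whole axis. It would start on $\partial\cN$ and never leave the closure of $\cN$ afterwards. Neither the saddle nor the magnetic brane does this.

In both cases (\ref{XY}) gives $Y(y_n)\gtrsim1$. Inside $\cN$ we have $\dot Y=Y(Y_*-Y+O(\epsilon))+Z$. Thus, for some $L$ independent of $n$,
\begin{equation}\label{throat}
|\bx-\bx_*|=O(\epsilon)\qquad\hbox{for}\quad y_n+L\leq y\leq y_1 .
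\end{equation}
The limit of $Y$ is therefore $Y_0$. We conclude that $\bx\to\bx_0$ and
\begin{equation}\label{Ylim}
kB\,\cY\to\rho_c^2 .
\end{equation}

We shall need one property of $\bx_0$. Define $h$ by $hv=\theta+Y_0-4kb$, so that $\dot Y_0=-(2+h)vY_0$. Then
\begin{equation}\label{hb}
0<h<2 .
\end{equation}
To prove this, set $G_1=\theta-v-2b$, $G_2=8+\frac43b^2-\theta^2$, $G_3=hv$ and $G_4=(2-h)v$. The field equations and the constraint give
\begin{align}
\dot G_1+\tfrac16(5\theta+10b+3v)G_1&=\tfrac16v(8b+13v),\nonumber\\
\dot G_2+2\theta G_2&=4v\big(\theta^2-\tfrac43b^2\big),\nonumber\\
\dot G_3+(2v+Y_0)G_3&=G_2,\nonumber\\
\dot G_4+(4v+Y_0)G_4&=8kbv+(\theta-2v)^2-4b^2 .\label{Gs}
\end{align}
Each $G_i$ is bounded, and its coefficient has a positive limit at $-\infty$. So $G_i$ is positive whenever its source is. This gives $G_1>0$, then $G_2>0$, then $G_3>0$. By $G_1>0$ the last source exceeds $(8k-4)bv$, so $G_4>0$ as well.

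\subsection{Linear response}\label{linear}

Let $k>3/4$, and choose $\nu$ with $\sqrt3<\nu<\min(2\sqrt3,Y_*)$. We determine all solutions of the equations linearized around $\bx_0$, including the constraint, that are $O(e^{-\nu y})$ as $y\to-\infty$. From (\ref{XYZ}),
\begin{equation}
Z=4kbX,\qquad X=\frac{D\,c_0}{4kB\,\Xi},\qquad \dot X=(Y_0-\Theta)X .
\end{equation}
The homogeneous solution $1/(\Xi^2Y_0)$ for $X$ grows too fast to be included.

Let $\delta$ denote a variation at fixed $b$. Since $d\Omega/db$ and $dY_0/db$ are bounded near $b=\sqrt3$, both $\delta\Omega$ and $\delta Y$ are $O(e^{-\nu y})$. Using (\ref{con2}), the exact equation for $\Omega$ is
\begin{equation}
\dot\Omega=6-b^2-\Omega^2+2\Omega v-3v^2-XY .
\end{equation}
On the magnetic brane $d\Omega/d\ln b=3v-\Omega$. The terms in $\delta v$ therefore cancel, leaving $\frac{d}{dy}\delta\Omega=-\Theta\,\delta\Omega-XY_0$. Hence $\Xi(\delta\Omega+X)$ is constant, and it vanishes because $\nu<2\sqrt3$. The linearized constraint then fixes $\delta v$:
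\begin{equation}\label{resp}
\delta\Omega=-X,\qquad \delta v=-\tfrac16(4+h)X,\qquad \delta\theta=-2X-4\,\delta v .
\end{equation}
Next, regarding $Y_0$ and $h$ as functions of $b$, we have exactly
\begin{equation}
\frac{d}{dy}\ln\frac{Y}{Y_0(b)}=4kb-\theta+hv-Y+X+\frac ZY .
\end{equation}
We linearize this equation, multiply by $c_0$, and add the identity $\frac{d}{dy}(c_0X/Y_0)=c_0X(3-4kb/Y_0)$. The result is
\begin{equation}\label{key}
\frac{d}{dy}\Big(c_0\,\frac{\delta Y+X}{Y_0}\Big)=c_0\big(4X-\delta\theta+h\,\delta v\big)
=\tfrac16\,c_0X\,(2-h)(10+h).
\end{equation}
The bracket on the left vanishes at $-\infty$, since $\nu<Y_*$ and $c_0X\sim e^{2\sqrt3(4k-3)y}$. At $+\infty$ it equals $(kB\,\delta\cY+D/4)/\rho_c^2$. Therefore $kB\,\delta\cY=(\lambda-\frac34)D$, where
\begin{equation}\label{lambda}
\lambda=\frac12+\frac1{24}\int_0^1 c_0^2\,e^{-2k\psi}\,(2-h)(10+h)\,dc_0 .
\end{equation}
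By (\ref{hb}), $\lambda>1/2$. The calculation also shows that the linearized solution is fixed by $D$, once translations in $y$ are removed by the condition $b(0)=1$.

\subsection{Control of the remainder}

We now show, still for $k>3/4$, that the branes follow this linear response. The eigenvalues of the linearized system at $\bx_*$ are
\begin{equation}
2\sqrt3\times\{\sigma,\ 2k-2,\ 1-2k,\ -1-\sigma,\ -2,\ -2\}.
\end{equation}
The first two lie above $-\sqrt3$, and the others lie below $-\nu$. Let $\xi=\bx-\bx_0$. On the interval (\ref{throat}), $e^{\nu y}\xi$ solves a linear system whose matrix is within $O(\epsilon)$ of a constant hyperbolic one. Integrate its stable components from the left end and its unstable components from the right end. For small $\epsilon$, the perturbation contributes at most half of $\sup e^{\nu y}|\xi|$, so this supremum is bounded by a multiple of the end values. The remaining intervals have bounded length, and we obtain
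\begin{equation}\label{xi}
|\xi(y)|\lesssim e^{-\nu y}\big(|\xi(0)|+e^{\nu y_n}\big),\qquad y_n\leq y\leq0 .
\end{equation}

In case (i) of (\ref{alt}), we have $\Xi(y_n)\lesssim Ts$, while $\Theta=2\sqrt3+O(\epsilon)$ in $\cN$. This gives $e^{\nu y_n}=o(\sqrt{Ts})$. In case (ii), $\dot Z/Z>-\sqrt3$ on (\ref{throat}), so $D\gtrsim Z(y_1)\gtrsim e^{\sqrt3y_n}$ and $e^{\nu y_n}=o(D)$.

Put $\epsilon_n=|\xi(0)|+D+\sqrt{Ts}$. By (\ref{xi}), $\xi/\epsilon_n$ converges along a subsequence to one of the linearized solutions of Section \ref{linear}. Moreover $\epsilon_n\lesssim D+\sqrt{Ts}$, since otherwise the limit would be a nonzero linearized solution with $D=0$. As $\cY$ and $D$ are smooth in $\bx(0)$, it follows that
\begin{equation}\label{Yexp}
kB\,\cY=\rho_c^2+\big(\lambda-\tfrac34\big)D+o\big(D+\sqrt{Ts}\big).
\end{equation}
When $\rho\to\rho_c$, inserting $2kB\mu=\sqrt{\rho^2-D}$ into (\ref{Yexact}) gives
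\begin{equation}
kB\,\cY=\rho^2-\tfrac34D+16\pi kB\rho_c^2\,\frac{Ts}{D}+o\Big(D+\frac{Ts}{D}\Big).
\end{equation}
Since $\sqrt{Ts}\leq D+Ts/D$, comparing the two expressions proves (\ref{eos}).

\subsection{The branch through the critical point}\label{branch}

Let $k>1/2$. By Section \ref{critfield}, there is a $D_1>0$ such that all sufficiently cold branes with $\rho=2\rho_c$ have $D>D_1$. At fixed small $T$, take the connected set of Section \ref{exist} joining $\rho=0$ to $\rho=2\rho_c$. It contains a connected subset, lying in $D\leq D_1$, that joins $\rho=0$ to a brane with $D=D_1$. This subset is the branch of result 5.

If $D\to0$ and $Ts/D\to0$, then (\ref{Yexact}) and (\ref{Ylim}) force $\rho\to\rho_c$. Letting $D_1\to0$ slowly with $T$, we therefore obtain limits with $s=0$ at every $\rho\leq\rho_c$. This completes result 3.

For $k>3/4$, apply (\ref{eos}) to sequences with $Ts\ll D^2$. It shows that, for $D_1$ small and fixed, every zero temperature limit with $0<D\leq D_1$ and $\rho\leq2\rho_c$ satisfies
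\begin{equation}
\rho^2-\rho_c^2\geq\tfrac12\lambda D>0 .
\end{equation}
So at low temperature the branch extends a finite distance beyond $\rho_c$. Also, any limit along it with $\rho\leq\rho_c$ has $D=0$, and hence $s=0$. The transition is thus continuous. Combining (\ref{eos}) with (\ref{main}) gives $96\kappa\lambda s^2\sim\rho^2-\rho_c^2$ in the ground state.

\subsection{The scaling function}

To derive (\ref{cubic}) we must relate $D$ to $s$ when both tend to zero. Let $k>3/4$, and let $T\to0$ at fixed $x$.

First, $Ts\gtrsim D^2$. Otherwise (\ref{eos}) would give $D\lesssim T^{2/3}\ll(D^2/s)^{2/3}$, that is $s^2\ll D$, contrary to (\ref{bound}). Since $\Xi u\geq8\pi Ts$, it follows that $D\lesssim e^{(\sqrt3-O(\epsilon))y_n}$. On $[y_n,y_1]$ we also have
\begin{equation}
Z\lesssim D\,e^{(4\sqrt3(k-1)-O(\epsilon))y}.
\end{equation}
Because $4(1-k)<1$, both $Z(y_n)$ and $\int_{y_n}^\infty(Z/b)\,dy$ tend to zero. Here (\ref{pos}) bounds the part of the integral beyond $y_1$.

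We are thus in case (i) of (\ref{alt}). The solutions, centered at the horizon, converge to one with $q_H=0$ that stays in the closure of $\cN$ for large $\tau=y-y_H$. It must have $b_H=\sqrt3$, since $b_H<\sqrt3$ would drive $b$ to zero. Then $v=A=0$ and $\Xi\propto\sinh2\sqrt3\tau$, and (\ref{ceq}) gives
\begin{equation}\label{btz}
\beta=\frac{\ell_H}{2\sqrt3}\tanh\sqrt3\tau .
\end{equation}

It remains to find $\ell_H$. For each brane, (\ref{ceq}) and $\dot A\geq2kbA$ imply
\begin{equation}
-c\,\frac{d}{dy}\,\frac{1-\beta}{c}=\frac{8\pi Ts}{\Xi}+\frac{2AZ}{\dot A+2kbA}
\leq\frac{8\pi Ts}{\Xi}+\frac{Z}{2kb}.
\end{equation}
Integrating from the boundary, and using that $c$ increases, we obtain
\begin{equation}
1-\beta(y)\leq c(y)+\int_y^\infty\Big(\frac{8\pi Ts}{\Xi}+\frac{Z}{2kb}\Big)dy' .
\end{equation}
At fixed $\tau$ the first term tends to zero, by the monotonicity of $c$ and (\ref{cbound}) with $\rho=\rho_c$. Since $\Theta\geq1$, the integral is $O(e^{-\tau})+o(1)$ for large $\tau$. So $\beta\to1$ as $\tau\to\infty$ in (\ref{btz}), and $\ell_H=2\sqrt3$.

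Equation (\ref{chain}) now gives $D/s^2\to96k$, and (\ref{eos}) becomes
\begin{equation}
\frac{\pi BT}{6s}=1-\frac{\rho^2}{\rho_c^2}+96k\lambda\,\frac{s^2}{\rho_c^2}+o\Big(s^2+\frac Ts\Big).
\end{equation}
Substituting $\rho^2/\rho_c^2=\Bh_c^3/\Bh^3$ and dividing by $T^{2/3}$ yields (\ref{cubic}). In particular $f\propto\sqrt{-x}$ for $x\to-\infty$, $f(0)>0$, and $f\propto1/x$ for $x\to\infty$. These are the three scaling laws observed in \cite{DK3}.

\subsection{The coefficient $\lambda$}

As a function of $y$, the integrand of (\ref{lambda}) behaves like $(2-h)\,e^{2\sqrt3(4k-3)y}$ at $-\infty$. The last equation of (\ref{Gs}) keeps $2-h$ away from zero there. The integral is thus infinite at $k=3/4$, and $\lambda\to\infty$ as $k\downarrow3/4$ by Fatou's lemma.

At large $k$, the integral is concentrated near the boundary, at fixed $\zeta=-k\psi$. There $v\to1$, $\theta\to2$, $kb\to\zeta$ and $\Xi b^2\to B^2$, so that
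\begin{equation}
c_0\to(1+2\zeta)e^{-2\zeta},\qquad Y_0\to\frac{8\zeta^2}{1+2\zeta},\qquad h\to\frac{2}{1+2\zeta}.
\end{equation}
The bound $1/(b\,\Xi)\leq{\rm const}\cdot|\psi|e^{|\psi|}$ on the magnetic brane permits taking the limit under the integral:
\begin{equation}
\lambda\to\frac12+\frac83\int_0^\infty\zeta^2(3+5\zeta)e^{-4\zeta}d\zeta=\frac{17}{16}.
\end{equation}

We have not evaluated (\ref{lambda}) numerically at $k=2/\sqrt3$, but the published data indicate that the correction is substantial. In the variables of \cite{DK3}, the scaling function behaves as $c_1\sqrt{-x}$ on the low field side. With their $\Bh_c=0.499424$, our result reads
\begin{equation}
c_1=\big[32k\lambda\Bh_c(1+\Bh_c^3)\big]^{-1/2}=0.2195/\sqrt\lambda .
\end{equation}
Their value $c_1\approx0.172$ corresponds to $\lambda\approx1.6$.

\section{Discussion}

For $k\geq1$, the ground state entropy (\ref{main}) has a simple interpretation. It is the chiral Cardy formula $s=\sqrt{\pi c_{\rm IR}\Pi/3}$, where $c_{\rm IR}=B/2$ is the central charge per unit area of the magnetic brane, and
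\begin{equation}
\Pi=\frac{\rho^2}{16\pi kB}-\frac{kB\mu^2}{4\pi}
\end{equation}
in units with $G_5=1$. The first term is the momentum density of a chiral current that carries all the charge. The second is the total momentum density fixed by the anomaly. The two agree on the zero entropy states. Below $\Bh_c$, neutral modes moving in the opposite direction make up the difference, and they carry the entropy.

Equation (\ref{chi}) also suggests why (\ref{jump}) was not seen numerically. The following is a leading order estimate, which we have not proved. In a weak field, the $AdS_2$ throat has $v\approx(k^2-1)b^2/3\sqrt3$. The horizon value of $b$ then becomes of order one only when
\begin{equation}
\ln\frac{\rho^{1/3}}{T}\approx\frac{9}{2\cdot6^{2/3}(k^2-1)\Bh^2}.
\end{equation}
This is about $4/\Bh^2$ at the supersymmetric coupling, so the crossover temperature is exponentially small.

Several problems remain. Equation (\ref{main}) is an exact relation between boundary observables, but we have no closed form for $\mu(\rho,B)$ in the interior of the low field phase. The branes may be unique, and the exponents found for $1/2<k\leq3/4$ \cite{DK5,Zhao} may be accessible by the same method. Finally, we have considered only classical homogeneous solutions. At large enough $k$ these compete with modulated phases \cite{NOP,Ammon2}.

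\end{document}
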